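\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\hdr}{H^1_{\mathrm{dR}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\ks}{\mathrm{ks}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
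\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}

\title[Analytic continuation via the Hasse--Witt matrix]{Theta operators mod $p$:\\ analytic continuation via the Hasse--Witt matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eischen, Flander, Ghitza, Mantovan, and McAndrew proved that the $p$-adic theta operators on a Shimura variety of type A or C, once reduced mod $p$ and multiplied by an explicit power of the Hasse invariant, extend across the non-ordinary locus. We give a short proof of their theorem, for all weights, signatures, and base fields. The connection that defines the operators has matrix $M^{-1}dM$ mod $p$, where $M$ is the Hasse--Witt matrix. The theorem then follows from Cramer's rule and the formula for the derivative of a determinant. We also shorten the proof that these operators twist Galois representations by powers of the cyclotomic character.
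\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. The theta operators on unitary and symplectic Shimura varieties are defined at first only over the ordinary locus. The main theorem of~\cite{EFGMM} continues their reductions mod $p$ to the entire special fiber. We reprove it by writing the operators in a form that visibly has no poles.

\subsection{The model case of $\GL_2$}
Katz's operator $\theta$ raises the weight of a mod $p$ modular form by $p+1$ and acts on $q$-expansions as $q\,d/dq$~\cite{Ka77}. Katz builds it from the Gauss--Manin connection and the unit root splitting, and he shows that the Hasse invariant $E$ cancels the poles of the splitting at the supersingular points.

One can also see the absence of poles directly. Trivialize the Hodge bundle locally, so that $E$ and a form $f$ of weight $\kappa$ become functions. Up to the Kodaira--Spencer isomorphism,
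\begin{equation}\label{rankone}
\theta f=E\,df+\kappa f\,dE.
\end{equation}
This is the familiar expression of $\theta f$ as a Rankin--Cohen bracket of $f$ with $E$. Our proof rests on a matrix version of it.

\subsection{Unitary and symplectic groups}
Several approaches to analytic continuation in higher rank are known.
\begin{itemize}
\item \textbf{Particular groups or weights.} B\"ocherer and Nagaoka use Rankin--Cohen brackets for scalar Siegel forms that lift to characteristic $0$~\cite{BN}. Yamauchi treats $\mathrm{GSp}_4$~\cite{Ya}. De Shalit and Goren use Igusa varieties for scalar unitary forms at inert primes~\cite{dSG}.
\item \textbf{Types A and C in general.} The proof in~\cite{EFGMM} uses the conjugate filtration to extend $E$ times the unit root projector. It then builds new operators through tensor powers of de Rham cohomology and compares them with the old ones. In signature $(n-1,1)$, La Porta streamlines the first step by writing the projector in terms of Verschiebung; he then extends the induced projectors on a step of the Hodge filtration of the tensor constructions~\cite[\S\S1.3--1.4]{LP}.
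\item \textbf{Wider settings.} Eischen and Mantovan allow the ordinary locus to be empty~\cite{EM}. Ortiz treats Shimura varieties of Hodge type by means of flag spaces and Verma modules~\cite{Or}. These extensions are not considered here.
\end{itemize}

We work under the hypotheses of~\cite{EFGMM}, recalled in Section~\ref{background}. Write $X$ for the mod $p$ Shimura variety, $S$ for its ordinary locus, and $\Diff^\lambda_\kappa$ for the reduction mod $p$ of the $p$-adic operator from weight $\kappa$ to weight $\kappa+\lambda$. The first result is~\cite[Theorem A]{EFGMM}, with the exponent given in Theorem 3.4.1 there.

\begin{mainthm}[Analytic continuation]\label{thmA}
Let $\kappa$ be a dominant weight, let $\lambda$ be an admissible weight, and put $e=|\lambda|/2$. There is a unique differential operator
\[
\Theta^\lambda_\kappa\colon\omega^\kappa\to\omega^{\kappa+\lambda+\underline{(p-1)e}}
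\]
on $X$ whose restriction to $S$ is $E^e\,\Diff^\lambda_\kappa$. For $\GL_2$ and $\lambda=2$, it is Katz's operator $\theta$.
\end{mainthm}

The second is its consequence~\cite[Theorem B]{EFGMM}. Here $G$ is the group of the Shimura datum, $L$ is a number field over which $G$ splits, $\hat\nu$ is the cocharacter of $\hat G$ dual to the similitude character $\nu$, and $\chi$ is the mod $p$ cyclotomic character.

\begin{mainthm}[Twisting of Galois representations]\label{thmB}
Let $f$ be a mod $p$ Hecke eigenform of weight $\kappa$ such that $\Theta^\lambda_\kappa f\neq0$. Then $\Theta^\lambda_\kappa f$ is a Hecke eigenform of weight $\kappa+\lambda+\underline{(p-1)e}$. A continuous representation $\rho\colon\Gal(\overline L/L)\to\hat G(\fpbar)$ is attached to $f$ if and only if $(\hat\nu^e\circ\chi)\otimes\rho$ is attached to $\Theta^\lambda_\kappa f$.
\end{mainthm}

Let $M$ be the Hasse--Witt matrix in a local basis of the Hodge bundle, so that $E=\det M$. Let $f$ be a form with values in a representation $r$, and let $\dot r$ be the derivative of $r$. The generalization of~\eqref{rankone} is
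\begin{equation}\label{formula}
\vartheta f=E\,df+\dot r\bigl(\adj(M)\,dM\bigr)f,
\end{equation}
where $\adj(M)$ is the adjugate matrix. We show that $\vartheta$ is $E$ times the unit root connection and that $\vartheta E=0$. Theorem~\ref{thmA} follows by iteration. This removes the following steps of the earlier proofs.
\begin{itemize}
\item No projector is extended beyond $S$. Thus the conjugate spectral sequence, the local freeness of the image and cokernel of Frobenius, and the duality between them are not needed.
\item No tensor power of de Rham cohomology, and no filtration on one, appears. A single factor of $E$ suffices in every weight because $\dot r$ is linear.
\item There is no second construction to compare with the first. Formula~\eqref{formula} is obtained by computing the given operator.
\item For Theorem~\ref{thmB}, the definition of the Satake transform replaces highest weight theory and the triangular expansions of the transform and its inverse.
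\end{itemize}

\begin{rmk}
The ingredients have earlier sources. Clearing denominators with an adjugate is the idea of~\cite{EFGMM}, and the description of the unit root splitting by Verschiebung is in~\cite{LP}. We use in addition the classical fact that Verschiebung is horizontal. The resulting identity, Lemma~\ref{key}, is a mod $p$ instance of a known principle: logarithmic derivatives of Hasse--Witt matrices compute the connection on a unit root crystal (see~\cite{Ka85,Vl,BV}). It is also known that theta operators kill Hasse invariants~\cite{Ka77,LP,Or}. The Satake isomorphism was applied to theta operators in~\cite{GM,EFGMM}, and its compatibility with twists is standard. What we contribute is the reduction of the continuation theorem, in all weights at once, to formula~\eqref{formula}.
\end{rmk}

\subsection{Organization}
Section~\ref{background} collects definitions and standard facts. Section~\ref{continuation} proves Theorem~\ref{thmA}. Section~\ref{hecke} treats Hecke operators, and Section~\ref{galois} deduces Theorem~\ref{thmB}. The proofs use the definitions of~\cite{EFGMM} but none of its results.

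\section{Background and notation}\label{background}

We describe here the objects that occur in Theorem~\ref{thmA}.

\subsection{Shimura varieties and automorphic sheaves}
Fix a PEL datum of type A or C that is unramified at $p$, and a neat level $K$ that is hyperspecial at $p$. Let $D$ be the simple algebra of the datum and $F$ its center. \textbf{As in~\cite[\S2.2.2]{EFGMM}, the prime $p$ splits completely in the reflex field.} As there, we write the argument for $D=F$. In general, Morita equivalence replaces the sheaves $\hdr$ and $\omega$ below by the summands cut out by an idempotent of $\CO_D\otimes\ZZ_p$, and the argument is unchanged.

Let $k\subseteq\fpbar$ be a field such that $\CO_F\otimes k$ is a product of copies of $k$. Let $X$ be the special fiber over $k$ of the moduli space, and let $\CA\to X$ be the universal abelian scheme, with its prime-to-$p$ polarization. The scheme $X$ is smooth, and its ordinary locus $S$ is open and dense~\cite{We}. In particular, a local section of a vector bundle on $X$ is determined by its restriction to $S$. Put $\Omega=\Omega^1_{X/k}=\Omega^1_{X/\fp}$.

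The Hodge bundle $\omega\subset\hdr:=\hdr(\CA/X)$ decomposes under $\CO_F$ as $\bigoplus_\tau\omega_\tau$. Let $g$ and $a_\tau$ be the ranks of $\omega$ and $\omega_\tau$. Put $H=\prod_\tau\GL_{a_\tau}\subset\GL_g$, with standard representation $W=\bigoplus_\tau W_\tau$. A \emph{frame} is a basis $w=(w_1,\dots,w_g)$ of $\omega$, over a scheme \'etale over $X$, made up of bases of the $\omega_\tau$. We treat it as a row vector.

Every finite-dimensional algebraic representation $(r,V_r)$ of $H$ over $k$ has an associated vector bundle $\omega^r$, with $W$ giving $\omega$. A frame identifies sections of $\omega^r$ with $V_r$-valued functions. We write $\dot r\colon\Lie H\to\End V_r$ for the derivative of $r$. Three examples will be used.
\begin{itemize}
\item For a dominant weight $\kappa$, the Schur functor over $\ZZ_p$ gives, after reduction, a representation $V_\kappa$. Its bundle is $\omega^\kappa$, whose global sections are the mod $p$ automorphic forms of weight $\kappa$.
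\item The determinant gives $|\omega|=\bigwedge^g\omega$. As in~\cite{EFGMM}, $\omega^{\kappa+\underline m}$ stands for $\omega^\kappa\otimes|\omega|^m$. We always move powers of $|\omega|$ to the right in tensor products.
\item Let $W^2$ be $\bigoplus_\tau\mathrm{Sym}^2W_\tau$ in type C, and $\bigoplus_{\{\tau,\tau^*\}}W_\tau\otimes W_{\tau^*}$ in type A, where $\tau^*$ is the conjugate of $\tau$. Its bundle is denoted $\omega^2$.
\end{itemize}

\subsection{The Hasse--Witt matrix}
A superscript $(p)$ denotes pullback by the absolute Frobenius of the base. The isogenies $\Fr\colon\CA\to\CA^{(p)}$ and $\Ver\colon\CA^{(p)}\to\CA$ satisfy $\Fr\circ\Ver=p$. The \emph{Hasse--Witt matrix} of a frame $w$ is the $g\times g$ matrix of regular functions $M$ defined by
\[
\Ver^*w=w^{(p)}M.
\]
The \emph{Hasse invariant} $E\in H^0(X,|\omega|^{p-1})$ is given in that frame by the function $\det M$. It is invertible exactly on $S$. (The polarization makes $\Ver^*|_\omega$ dual to Frobenius on $H^1(\CA,\CO_\CA)$, so this is the Hasse invariant of~\cite{EFGMM}.)

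\subsection{The operators over the ordinary locus}\label{operators}
Let $\nabla$ be the Gauss--Manin connection. We use three standard facts.
\begin{enumerate}
\item[(GM)] The connection $\nabla$ commutes with pullback by homomorphisms of abelian schemes, and its formation commutes with base change~\cite{KO,Ka70}.
\item[(KS)] If $\langle\,,\rangle$ is the polarization pairing, then $x\otimes x'\mapsto\langle x,\nabla x'\rangle$ induces an isomorphism $\ks\colon\omega^2\to\Omega$ on $X$~\cite[\S2.3.5]{Lan}.
\item[(UR)] The reduction $U$ of the unit root subcrystal is an $\CO_F$-stable complement of $\omega$ in $\hdr$ over $S$, and $U=\Fr^*(U^{(p)})$~\cite{Ka73b}.
\end{enumerate}

Given a frame $w$, define a matrix $\Gamma$ of $1$-forms over the ordinary locus by
\begin{equation}\label{gamma}
\nabla w\equiv w\,\Gamma\pmod{U\otimes\Omega}.
\end{equation}
Since $\nabla$ and $U$ respect the action of $\CO_F$, the matrix $\Gamma$ is block diagonal. That is, it has values in $\Lie H$. It is the matrix of the \emph{unit root connection} on $\omega|_S$. The induced connection on $\omega^r|_S$ is
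\begin{equation}\label{induced}
\nabla^Uf=df+\dot r(\Gamma)f.
\end{equation}
This formula obeys the product rule and commutes with $H$-equivariant maps. On $\omega^\kappa$ it is therefore the connection obtained from the product rule and Schur functors.

Put $\Diff=\ks^{-1}\circ\nabla^U\colon\omega^r|_S\to(\omega^r\otimes\omega^2)|_S$. The target is the bundle associated with $V_r\otimes W^2$, so $\Diff$ can be iterated.

An admissible weight $\lambda$ is the highest weight of a constituent of $(W^2)^{\otimes e}$ in characteristic $0$, for some $e\geq1$. The sum $|\lambda|$ of its entries is then $2e$. Young symmetrizers give an $H$-equivariant map $y\colon V_\kappa\otimes(W^2)^{\otimes e}\to V_{\kappa+\lambda}$, and hence a map of vector bundles on all of $X$. By its definition in~\cite[\S3.2]{EFGMM}, the $p$-adic operator reduces mod $p$ to
\begin{equation}\label{defD}
\Diff^\lambda_\kappa=y\circ\Diff^e.
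\end{equation}
Equivariance is the only property of $y$ that we use.

\section{Analytic continuation of the theta operators}\label{continuation}

In this section we compute $\Gamma$ and deduce Theorem~\ref{thmA}.

\subsection{The matrix of the unit root connection}

\begin{lem}\label{key}
In every frame, $\Gamma=M^{-1}dM$ over the ordinary locus.
\end{lem}

\begin{proof}
Since $\Ver^*\Fr^*=p=0$, fact (UR) shows that $\Ver^*$ kills $U$. Applying $\Ver^*$ to~\eqref{gamma} gives
\[
\Ver^*(\nabla w)=w^{(p)}M\,\Gamma.
\]
The absolute Frobenius has zero differential, so $\nabla w^{(p)}=0$ by the base change property in (GM). The other part of (GM) now gives
\[
\Ver^*(\nabla w)=\nabla(\Ver^*w)=\nabla\bigl(w^{(p)}M\bigr)=w^{(p)}dM.
\]
Hence $M\Gamma=dM$.
\end{proof}

\subsection{Continuation across the non-ordinary locus}

\begin{thm}\label{main}
For every representation $r$, formula~\eqref{formula} is independent of the frame and defines a differential operator $\vartheta\colon\omega^r\to\omega^r\otimes\Omega\otimes|\omega|^{p-1}$ on $X$. The iterates of
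\[
\Theta:=\ks^{-1}\circ\vartheta\colon\omega^r\to\omega^r\otimes\omega^2\otimes|\omega|^{p-1}
\]
satisfy $\Theta^e|_S=E^e\,\Diff^e$ for all $e\geq1$.
\end{thm}

\begin{proof}
By Lemma~\ref{key} and Cramer's rule, $E\,\Gamma=\adj(M)\,dM$. The right side is regular wherever the frame is defined, and it is block diagonal because it is so over $S$. Since $\dot r$ is linear, multiplying~\eqref{induced} by $E$ gives
\[
E\,\nabla^Uf=E\,df+\dot r\bigl(\adj(M)\,dM\bigr)f.
\]
So in each frame, \eqref{formula} is a regular operator that extends $E\,\nabla^U$. These local extensions agree over $S$, and therefore glue. This proves the first claim and shows that $\Theta|_S=E\,\Diff$.

Next apply~\eqref{induced} to $E$ itself. Here $r=\det^{p-1}$ and $\dot r=(p-1)\tr$. Jacobi's formula $dE=E\tr(M^{-1}dM)$ yields
\[
\nabla^UE=dE+(p-1)\tr(M^{-1}dM)\,E=p\,dE=0.
\]
By the product rule, $\Diff$ commutes with multiplication by $E$. Hence $\Theta^e|_S=(E\,\Diff)^e=E^e\,\Diff^e$.
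\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Set $\Theta^\lambda_\kappa=y\circ\Theta^e$, where $y$ acts as the identity on the factor $|\omega|^{(p-1)e}$. By Theorem~\ref{main} and~\eqref{defD}, this operator restricts to $E^e\,\Diff^\lambda_\kappa$ on $S$. It is unique because $S$ is dense.

For $\GL_2$ and $\lambda=2$, the map $y$ is the identity and~\eqref{formula} is the right side of~\eqref{rankone}. On the Tate curve with its canonical differential $w_{\mathrm{can}}$, the Hasse invariant is $w_{\mathrm{can}}^{p-1}$ and $\ks(w_{\mathrm{can}}^2)=dq/q$~\cite[\S2.0 and \S A1.3]{Ka73a}. Write a frame as $w=u\,w_{\mathrm{can}}$. In this frame $E=u^{1-p}$, so $dE/E=du/u$, and a form with coordinate $f$ has $q$-expansion $f(q)=u^\kappa f$. Therefore
\[
\nabla^U(fw^\kappa)=(df+\kappa f\,du/u)\,w^\kappa=d\bigl(f(q)\bigr)\,w_{\mathrm{can}}^\kappa.
\]
So $\Theta$ raises the weight by $p+1$ and acts on $q$-expansions by $q\,d/dq$. By the $q$-expansion principle, it is $\theta$.
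\end{proof}

\begin{rmk}
In coordinate-free terms, Lemma~\ref{key} says that over $S$ the isomorphism $\Ver^*\colon\omega\to\omega^{(p)}$ carries $\nabla^U$ to the canonical connection of a Frobenius pullback~\cite[\S5]{Ka70}. Note also that $M$ need not be block diagonal, so the proof does not require $p$ to split in $F$.
\end{rmk}

\section{Commutation with Hecke operators}\label{hecke}

The operator $\vartheta$ depends only on the Hasse--Witt matrix, which prime-to-$p$ isogenies preserve. We use this to compare $\Theta$ with the Hecke operators. From now on, $k=\fpbar$.

\subsection{Hecke operators away from $p$}
Call a prime $\ell\neq p$ \emph{good} if $K=K_\ell K^\ell$ with $K_\ell$ hyperspecial. For such $\ell$, let $\mathcal H_\ell$ be the convolution algebra of compactly supported functions $K_\ell\backslash G(\QQ_\ell)/K_\ell\to k$. Define a character, trivial on $K_\ell$, by
\[
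\eta\colon G(\QQ_\ell)\to k^\times,\qquad\eta(\gamma)=\ell^{\ord_\ell\nu(\gamma)}.
\]

A double coset $K_\ell\gamma K_\ell$ determines finite \'etale maps $\pr_1,\pr_2\colon Z\to X$ and an $\CO_F$-linear prime-to-$p$ quasi-isogeny $\phi\colon\pr_1^*\CA\to\pr_2^*\CA$, which multiplies the polarization by $\ell^{\ord_\ell\nu(\gamma)}$. The characteristic function of the double coset acts on $H^0(X,\omega^r)$ by
\[
T_\gamma=\tr_{\pr_1}\circ\,\phi^*\circ\pr_2^*.
\]
These are the conventions of~\cite[VII.3]{FC} and~\cite[\S4.2]{EFGMM}. A \emph{Hecke eigenform} is a simultaneous eigenvector of the algebras $\mathcal H_\ell$ for all good $\ell$.

\subsection{The commutation relation}

\begin{prop}\label{commute}
For $\ell$ good and $\gamma\in G(\QQ_\ell)$, we have $T_\gamma\,\Theta^\lambda_\kappa=\eta(\gamma)^e\,\Theta^\lambda_\kappa\,T_\gamma$.
\end{prop}

\begin{proof}
Use a subscript $i$ for objects on $Z$ pulled back along the \'etale map $\pr_i$. If $w$ is a frame of $\pr_2^*\omega$, then $\phi^*w$ is a frame of $\pr_1^*\omega$. The two frames have the same Hasse--Witt matrix, because $\phi$ commutes with Verschiebung. So~\eqref{formula} gives $\phi^*\vartheta_2=\vartheta_1\phi^*$.

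The scalar comes from the Kodaira--Spencer map, as it does in~\cite[\S4.1]{EFGMM}. By (GM),
\[
\langle\phi^*x,\nabla\phi^*x'\rangle_1=\langle\phi^*x,\phi^*\nabla x'\rangle_1=\eta(\gamma)\langle x,\nabla x'\rangle_2.
\]
Thus $\phi^*\ks_2^{-1}=\eta(\gamma)\,\ks_1^{-1}$, and so $\phi^*\Theta_2=\eta(\gamma)\,\Theta_1\phi^*$.

The operator $\Theta$ commutes with \'etale pullback. It also commutes with $\tr_{\pr_1}$, which \'etale locally on $X$ is a sum over sheets. Hence $T_\gamma\Theta=\eta(\gamma)\,\Theta T_\gamma$ for every $r$. Apply this $e$ times and compose with $y$, which commutes with $T_\gamma$ by equivariance.
\end{proof}

\section{Consequences for Galois representations}\label{galois}

It remains to express Proposition~\ref{commute} in terms of Satake parameters.

\subsection{Satake parameters}
Let $\ell$ be good, and fix a square root of $\ell$ in $k$. In the reductive model of $G$ with $G(\ZZ_\ell)=K_\ell$, choose a Borel subgroup $TN$, with maximal torus $T$, unipotent radical $N$, and modulus character $\delta$. Put $\Lambda=T(\QQ_\ell)/T(\ZZ_\ell)$. The Satake transform
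\begin{equation}\label{satake}
(\mathcal Sc)(t)=\delta(t)^{1/2}\sum_{n\in N(\QQ_\ell)/N(\ZZ_\ell)}c(tn)
\end{equation}
is an isomorphism from $\mathcal H_\ell$ onto the invariants of the relative Weyl group in $k[\Lambda]$; see~\cite[\S3]{Gr} and~\cite[\S7]{TV}. So for an eigenform $f$ there is a character $\xi_f\colon\Lambda\to k^\times$, unique up to that Weyl group, such that the eigenvalue of each $c\in\mathcal H_\ell$ is
\[
\Psi_f(c)=\sum_{t\in\Lambda}(\mathcal Sc)(t)\,\xi_f(t).
\]

Let $v$ be a place of $L$ above $\ell$, with uniformizer $\pi_v$ and residue field of order $q_v$. The torus $T$ splits over $L_v$. The \emph{Satake parameter} of $f$ at $v$ is the conjugacy class in $\hat G(k)$ of the element
\[
s_{f,v}\in\hat T(k)=\Hom(X_\bullet(T),k^\times),\qquad s_{f,v}(\mu)=\xi_f\bigl(\Nm_{L_v/\QQ_\ell}\mu(\pi_v)\bigr).
\]
If $L_v=\QQ_\ell$, this is the usual parameter for a split group. In general it is the parameter of the base change of $\Psi_f$ to $G(L_v)$.

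We say that $\rho$ is \emph{attached} to $f$ if, at every such $v$, it is unramified and the semisimple part of $\rho(\Frob_v)$ is conjugate to $s_{f,v}$. Here $\Frob_v$ is the arithmetic Frobenius, so $\chi(\Frob_v)=q_v$.

\subsection{The cyclotomic twist}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $f'=\Theta^\lambda_\kappa f$, which has the stated weight by Theorem~\ref{thmA}. By Proposition~\ref{commute}, it is an eigenform with $\Psi_{f'}(c)=\Psi_f(\eta^ec)$, where $\eta^ec$ is the pointwise product. Since $\eta(tn)=\eta(t)$, formula~\eqref{satake} gives $\mathcal S(\eta^ec)=\eta^e\,\mathcal Sc$. We may therefore take $\xi_{f'}=\eta^e\xi_f$. As $\eta\bigl(\Nm_{L_v/\QQ_\ell}\mu(\pi_v)\bigr)=q_v^{\langle\nu,\mu\rangle}$, we obtain
\[
s_{f',v}=\hat\nu(q_v)^e\,s_{f,v}.
\]

The character $\nu$ is trivial on the coroots of $G$, which are the roots of $\hat G$. So $\hat\nu$ is central. It follows that the twist $\rho'=(\hat\nu^e\circ\chi)\otimes\rho$, defined by $\sigma\mapsto\hat\nu(\chi(\sigma))^e\rho(\sigma)$, is a continuous homomorphism. It is unramified at $v\nmid p$ exactly when $\rho$ is, and in that case
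\[
\rho'(\Frob_v)=\hat\nu(q_v)^e\,\rho(\Frob_v).
\]
The Satake parameter and the image of Frobenius are thus multiplied by the same central element. Hence $\rho$ is attached to $f$ if and only if $\rho'$ is attached to $f'$.
\end{proof}

\begin{thebibliography}{EFGMM}

\bibitem[BV]{BV} F.~Beukers and M.~Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021); arXiv:1903.11155.

\bibitem[BN]{BN} S.~B\"ocherer and S.~Nagaoka, \emph{On mod $p$ properties of Siegel modular forms}, Math. Ann. \textbf{338} (2007), 421--433.

\bibitem[dSG]{dSG} E.~de Shalit and E.~Z. Goren, \emph{Theta operators on unitary Shimura varieties}, Algebra Number Theory \textbf{13} (2019); arXiv:1712.06969.

\bibitem[EFGMM]{EFGMM} E.~Eischen, M.~Flander, A.~Ghitza, E.~Mantovan, and A.~McAndrew, \emph{Differential operators mod $p$: analytic continuation and consequences}, Algebra Number Theory \textbf{15} (2021); arXiv:1902.10911.

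\bibitem[EM]{EM} E.~Eischen and E.~Mantovan, \emph{Entire theta operators at unramified primes}, arXiv:2002.09450.

\bibitem[FC]{FC} G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GM]{GM} A.~Ghitza and A.~McAndrew, \emph{Theta operators on Siegel modular forms and Galois representations}, arXiv:1601.01835.

\bibitem[Gr]{Gr} B.~H. Gross, \emph{On the Satake isomorphism}, Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254, 1998, 223--237.

\bibitem[Ka70]{Ka70} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Ka73a]{Ka73a} N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, 1973, 69--190.

\bibitem[Ka73b]{Ka73b} N.~M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. 317, 1973, 167--200.

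\bibitem[Ka77]{Ka77} N.~M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, 1977, 53--61.

\bibitem[Ka85]{Ka85} N.~M. Katz, \emph{Internal reconstruction of unit-root $F$-crystals via expansion coefficients}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 245--285.

\bibitem[KO]{KO} N.~M. Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

\bibitem[Lan]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.

\bibitem[LP]{LP} L.~La Porta, \emph{Generalised theta operators on unitary Shimura varieties}, arXiv:2209.03717.

\bibitem[Or]{Or} M.~Ortiz, \emph{Theta operators on Hodge type Shimura varieties}, arXiv:2601.11260.

\bibitem[TV]{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. (2) \textbf{183} (2016), 177--228.

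\bibitem[Vl]{Vl} M.~Vlasenko, \emph{Higher Hasse--Witt matrices}, Indag. Math. \textbf{29} (2018); arXiv:1605.06440.

\bibitem[We]{We} T.~Wedhorn, \emph{Ordinariness in good reductions of Shimura varieties of PEL-type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 575--618.

\bibitem[Ya]{Ya} T.~Yamauchi, \emph{The weight reduction of mod $p$ Siegel modular forms for $GSp_4$}, arXiv:1410.7894.

\end{thebibliography}

\end{document}
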